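\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{introexample}[introtheorem]{Example}
\newtheorem*{introexamplecont}{Example B (continued)}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\degi}{\deg_{\mathrm{i}}}
\newcommand{\qedex}{\hfill\ensuremath{\lozenge}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
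\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Periodic points on abelian varieties via the tangent map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37P55, 14K02, 37C30, 11B37}
\keywords{Abelian variety, inseparability, Artin--Mazur zeta function, holonomic sequence, natural boundary}

\begin{abstract}
We give a short proof of the theorem of Byszewski and Cornelissen that the dynamical zeta function of an endomorphism of an abelian variety in characteristic $p$ is rational if the endomorphism is nilpotent on the local $p$-torsion group scheme, and transcendental otherwise. The proof needs neither a formula for inseparability degrees nor the Hadamard quotient theorem. It uses an invariance property of these degrees, read off from the tangent map, and the linear independence of exponentials.

The same invariance gives an elementary proof that the zeta function has a natural boundary in all transcendental cases, a result that Baril Boudreau, Holmes and Nguyen obtained from the Subspace Theorem.
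\end{abstract}

\maketitle

\section*{Introduction}

A self-map $\sigma$ of a set is called \emph{confined} if each iterate $\sigma^n$ has a finite number $\sigma_n$ of fixed points. Following Artin and Mazur \cite{AM}, one collects these numbers in the \emph{dynamical zeta function}
\[ \zeta_\sigma(z)\coloneqq\exp\Bigl(\sum_{n\geq1}\sigma_n\frac{z^n}{n}\Bigr) \]
and asks whether this function is rational, or at least algebraic. In positive characteristic the answer can be negative for very simple maps, because a fixed point is counted once whatever its multiplicity. Bridy \cite{Bridy} showed this for separable power maps on the projective line.

Let now $\sigma$ be an endomorphism of an abelian variety. It is called \emph{very inseparable} if every $\sigma^n-1$, $n\geq 1$, is a separable isogeny. Our purpose is to give a simple proof of the main theorem of Byszewski and Cornelissen \cite[Thm.~A]{BC}.

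\begin{introtheorem}[= Theorem \ref{dichotomy} \& Theorem \ref{local}]\label{A}
Let $A$ be an abelian variety over an algebraically closed field of characteristic $p>0$, and let $\sigma\in\End(A)$ be confined.
\begin{enumerate}
\item For very inseparable $\sigma$, the sequence $(\sigma_n)$ satisfies a linear recurrence and $\zeta_\sigma(z)\in\Q(z)$.
\item For all other $\sigma$, the sequence $(\sigma_n)$ is not holonomic and $\zeta_\sigma(z)$ is transcendental over $\C(z)$.
\end{enumerate}
The first case occurs exactly when $\sigma$ is nilpotent on the local group scheme $A[p]^0$.
\end{introtheorem}

One has $\sigma_n=d_n/c_n$, where $d_n$ is the degree of $\sigma^n-1$ and $c_n$ its inseparability degree. The sequence $(d_n)$ is linear recurrent, so the difficulty lies with $(c_n)$. In \cite{BC} it is shown that $c_n=r_n|n|_p^{s_n}$ with periodic $r_n$ and $s_n$, by computing the $p$-adic valuation of $d_n$ and decomposing the torsion of $A$ as a $\Z[\sigma]$-module. Non-holonomicity is then deduced from van der Poorten's Hadamard quotient theorem, and the criterion in terms of $A[p]^0$ from the structure theory of finite rings. Byszewski, Cornelissen and Houben \cite{BCH} extended the dichotomy to algebraic groups over $\overline{\F}_p$, again by way of an explicit formula for $\sigma_n$ and an analogue of the Hadamard quotient theorem.

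We do not compute $c_n$. The eigenvalues of the tangent map of $\sigma$ lie in a finite field $\F_q$, and for $M=p(q-1)$ this gives at once
\begin{equation}\label{invariance}
c_{kn}=c_n\quad\text{whenever }\gcd(k,M)=1.
\end{equation}
Thus the value $c_m$ is repeated along a whole arithmetic progression starting at $m$. For sufficiently divisible $m$, a holonomic recurrence for $d_n/c_n$ becomes, on this progression, an identity between exponential polynomials. The identity spreads to a larger progression that does not depend on $m$, and there it determines $c_m$. Hence $c_{pm}=c_m$, which forces the tangent map to be nilpotent.

\begin{introexample}
Take the running example of \cite{BC}, the doubling map on an ordinary elliptic curve in characteristic $3$. Here $d_n=(2^n-1)^2$, and $c_n$ is the largest power of $3$ dividing $2^n-1$. The tangent map is $2\in\F_3$, so $M=6$. The proof of transcendence uses only that $c_n$ is unchanged when $n$ is multiplied by $7,13,19,\dots$, and that it increases when a multiple of $6$ is tripled. \qedex
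\end{introexample}

A stronger statement than transcendence is known. Let $\Lambda$ denote the Mahler measure of the characteristic polynomial of $\sigma$.

\begin{introtheorem}[= Theorem \ref{boundary}]\label{C}
In case \textup{(ii)} of Theorem \ref{A}, the circle $|z|=1/\Lambda$ is a natural boundary for $\zeta_\sigma(z)$.
\end{introtheorem}

When $(d_n)$ has a unique dominant root, this is \cite[Thm.~5.5]{BC}. It rests there on a theorem of Royals and Ward, of which Bell, Gunn, Nguyen and Saunders \cite{BGNS} gave a shorter proof using Hankel determinants. The general case was asked in \cite[Question 5.6]{BC} and settled by Baril Boudreau, Holmes and Nguyen \cite{BHN}, as a consequence of a much more general result whose proof uses the Subspace Theorem. We derive it from \eqref{invariance} without diophantine approximation. The logarithmic derivative of $\zeta_\sigma$ is a finite sum of Lambert series, and \eqref{invariance} makes its radial residues constant on regular polygons with arbitrarily many vertices.

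\begin{introexamplecont}
Here $\Lambda=4$. If $\omega$ is a root of unity of order $3^j$ with $j\geq1$, then Formula \eqref{residue} below gives
\[ \lim_{t\to1^-}(1-t)\sum_{n\geq1}\sigma_n\Bigl(\frac{t\omega}{4}\Bigr)^n=-\frac{3}{8\cdot 9^{j}}, \]
so all the points $\omega/4$ are singular. \qedex
\end{introexamplecont}

Several ingredients come from earlier work. The comparison of $\sigma^{kn}-1$ with $\sigma^n-1$ is made in \cite[Lemmas 2.1 \& 4.4]{BC}. The idea of fixing $c_{n+1},\dots,c_{n+s}$ in a recurrence by a congruence condition on $n$ is from \cite[Prop.~3.1]{BC}, and Gunn, Nguyen and Saunders \cite{GNS} also argue directly with the recurrence in a related problem. The tangent criterion for very inseparability appears in the language of Dieudonn\'e modules in \cite[Prop.~6.7(i)]{BC}, where it is deduced from Theorem \ref{A}. Constancy on residue classes is central to \cite{BHN}. Singularities at roots of unity are used in \cite{BMW} and in the appendix to \cite{BC}, and the computation of radial limits of Lambert series is classical \cite{Knopp}. What we add is that \eqref{invariance} and the growth of $c_n$ can replace both the explicit formula and the diophantine theorems.

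The results that we quote are listed in Section \ref{sec:gen}. Section \ref{sec:analytic} is needed only for Theorem \ref{C}.

\section{Generalities}\label{sec:gen}

\subsection*{Recurrences}
A sequence $(b_n)_{n\geq1}$ of complex numbers is \emph{holonomic} if $\sum b_nz^n$ satisfies a nontrivial linear differential equation over $\C(z)$. Equivalently, there are polynomials $Q_0,\dots,Q_s$ with $Q_0\neq0$ such that $\sum_{j=0}^sQ_j(n)b_{n+j}=0$ for all large $n$. The coefficients of an algebraic power series form a holonomic sequence. For these facts see \cite[Thm.~1.5 \& 2.1]{Stanley}.

Recall also that the sequences $(k^j\lambda^k)_{k\geq0}$, for $j\geq0$ and $\lambda\in\C^*$, are linearly independent. We need the following standard consequence.

\begin{lemma}\label{spread}
Let $f(n)=\sum_{i=1}^rP_i(n)\lambda_i^n$ with polynomials $P_i$ and $\lambda_i\in\C^*$. Let $L\geq1$ be divisible by the order of every root of unity of the form $\lambda_i/\lambda_j$. If $f$ vanishes on an infinite arithmetic progression contained in $L\Z$, then it vanishes on $L\Z$.
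\end{lemma}

\begin{proof}
Write $f(Lx)=\sum_\nu \widetilde P_\nu(x)\nu^x$, where $\nu$ runs over the distinct values of $\lambda_i^L$. Suppose that this vanishes at $x=b+hk$ for all $k\geq0$, where $h\neq0$. By the choice of $L$, the numbers $\nu^h$ are distinct. Linear independence, in the variable $k$, shows that all $\widetilde P_\nu$ are zero.
\end{proof}

\subsection*{Endomorphisms}
We fix the following setting.
\begin{center}
\fbox{\begin{minipage}{0.87\textwidth}
\textbf{Standing assumptions.} The field $K$ is algebraically closed of characteristic $p>0$, and $\sigma$ is a confined endomorphism of a $g$-dimensional abelian variety $A/K$. We write $T\coloneqq\dd\sigma$ for its tangent map on $\Lie A$.
\end{minipage}}
\end{center}
We use two textbook facts about an endomorphism $\tau$ of $A$; see \cite[\S\S4, 6]{Mumford} and \cite[\S19, Thm.~4]{Mumford}.
\begin{itemize}
\item[(F1)] The map $\tau\mapsto\dd\tau$ is a ring homomorphism, and $\tau$ is a separable isogeny if and only if $\dd\tau$ is invertible. The kernel of an isogeny $\tau$ has $\deg\tau/\degi\tau$ points, and the inseparability degree $\degi$ is multiplicative.
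\item[(F2)] For a prime $\ell\neq p$, the determinant of $\tau$ on the $\ell$-adic Tate module is $\deg\tau$. The characteristic polynomial of $\tau$ on this module is monic of degree $2g$, has integer coefficients, and annihilates $\tau$.
\end{itemize}
Put $d_n\coloneqq\deg(\sigma^n-1)$ and $c_n\coloneqq\degi(\sigma^n-1)$. These are positive integers, and $\sigma_n=d_n/c_n$. If $\xi_1,\dots,\xi_{2g}\in\C$ are the roots of the characteristic polynomial of $\sigma$, then (F2) gives
\begin{equation}\label{degree}
d_n=\prod_{j=1}^{2g}(\xi_j^n-1)=\sum_{i=1}^r\varepsilon_i\lambda_i^n\qquad(n\geq1).
\end{equation}
Here the $\lambda_i$ are the nonzero products $\xi_I\coloneqq\prod_{j\in I}\xi_j$ for $I\subseteq\{1,\dots,2g\}$, listed with repetitions, and $\varepsilon_i=(-1)^{|I|}$. Since $d_n\neq0$, no $\xi_j$ is a root of unity.

\section{Multiplicative patterns in inseparability degrees}

By (F1) and (F2), $T$ is annihilated by a monic polynomial over $\F_p$. Its eigenvalues therefore lie in a finite field $\F_q\subseteq K$. The next proposition contains all that we need to know about $(c_n)$.

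\begin{proposition}\label{tangent}
Let $M$ be a positive multiple of $p(q-1)$, and let $k,n\geq1$.
\begin{enumerate}
\item\label{t1} The endomorphism $\sigma$ is very inseparable if and only if $T$ is nilpotent.
\item\label{t2} We have $c_{kn}\geq c_n$, with equality if $\gcd(k,M)=1$.
\item\label{t3} If $\sigma$ is not very inseparable and $M\mid n$, then $c_{pn}>c_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (F1), $\sigma$ is very inseparable if and only if no eigenvalue of $T$ is a root of unity. Every nonzero element of $\F_q$ is a root of unity, which proves (\ref{t1}).

We have $\sigma^{kn}-1=(\sigma^n-1)\tau$ with $\tau=1+\sigma^n+\dots+\sigma^{(k-1)n}$, so $\tau$ is an isogeny and $c_{kn}=c_n\degi\tau$. Thus $c_{kn}\geq c_n$, with equality if and only if $\dd\tau$ is invertible. The eigenvalues of $\dd\tau$ are the sums
\[ 1+x+\dots+x^{k-1}, \]
where $x\in\F_q$ is an eigenvalue of $T^n$. Suppose that $\gcd(k,M)=1$. For $x=1$ the sum is $k\neq0$. For $x\neq1$ it is $(x^k-1)/(x-1)$, which is nonzero because $x\mapsto x^k$ permutes $\F_q$. This proves (\ref{t2}). In (\ref{t3}), $T$ has a nonzero eigenvalue, so $x=1$ is an eigenvalue of $T^n$, and for $k=p$ the corresponding sum is zero.
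\end{proof}

\section{Holonomic quotients of linear recurrences}

The following argument takes the place of the Hadamard quotient theorem. It uses only \eqref{degree} and the equality in Proposition \ref{tangent}.(\ref{t2}).

\begin{proposition}\label{quotient}
Let $M=p(q-1)$. If $(d_n/c_n)$ is holonomic, then there is a positive multiple $L$ of $M$ such that $c_m=c_L$ for all positive multiples $m$ of $L$.
\end{proposition}

\begin{proof}
Suppose that
\begin{equation}\label{recurrence}
\sum_{j=0}^sQ_j(n)\frac{d_{n+j}}{c_{n+j}}=0\qquad(n\geq n_0)
\end{equation}
with $Q_0\neq0$. Choose a positive integer $L\geq n_0$ with $Q_0(L)\neq0$ that is divisible by $s!\,M$ and by the order of every root of unity of the form $\lambda_i/\lambda_j$. If $L\mid n$ and $1\leq j\leq s$, then $n+j=j(1+n/j)$ with $M\mid n/j$, and so $c_{n+j}=c_j$.

For a positive multiple $m$ of $L$, put
\[ f_m(n)\coloneqq Q_0(n)\frac{d_n}{c_m}+\sum_{j=1}^sQ_j(n)\frac{d_{n+j}}{c_j}. \]
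By \eqref{degree}, this has the form $\sum_iP_i(n)\lambda_i^n$. For $n=m(1+Mk)$ with $k\geq0$ we have $c_n=c_m$, and hence $f_m(n)=0$ by \eqref{recurrence}. Lemma \ref{spread} now gives $f_m(L)=0$. This holds also for $m=L$, so
\[ 0=f_m(L)-f_L(L)=Q_0(L)\,d_L\Bigl(\frac1{c_m}-\frac1{c_L}\Bigr), \]
and $c_m=c_L$.
\end{proof}

\section{Rationality and transcendence of the zeta function}

We can now prove the dichotomy in Theorem \ref{A}.

\begin{theorem}\label{dichotomy}\mbox{}
\begin{enumerate}
\item For very inseparable $\sigma$, the sequence $(\sigma_n)$ satisfies a linear recurrence and $\zeta_\sigma(z)\in\Q(z)$.
\item For all other $\sigma$, the sequence $(\sigma_n)$ is not holonomic and $\zeta_\sigma(z)$ is transcendental over $\C(z)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (i) we have $\sigma_n=d_n$. By \eqref{degree}, this sequence is linear recurrent and
\[ \zeta_\sigma(z)=\prod_{|I|\text{ odd}}(1-\xi_Iz)\Big/\prod_{|I|\text{ even}}(1-\xi_Iz). \]
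Both products are symmetric in the $\xi_j$, so they lie in $\Z[z]$.

In case (ii), if $(\sigma_n)$ were holonomic, Proposition \ref{quotient} would give $c_{pL}=c_L$, contrary to Proposition \ref{tangent}.(\ref{t3}). If $\zeta_\sigma$ were algebraic, then $z\zeta_\sigma'/\zeta_\sigma=\sum\sigma_nz^n$ would be algebraic too, and $(\sigma_n)$ would be holonomic.
\end{proof}

\section{Complex analytic aspects}\label{sec:analytic}

\subsection*{Normalised degrees}
Put $\Lambda\coloneqq\prod_j\max(1,|\xi_j|)$ and $\eta_i\coloneqq\lambda_i/\Lambda$, so that $|\eta_i|\leq1$. Since $d_n>0$, Formula \eqref{degree} gives
\begin{equation}\label{normalised}
a_n\coloneqq\frac{d_n}{\Lambda^n}=\sum_{i=1}^r\varepsilon_i\eta_i^n=\prod_{j=1}^{2g}\frac{|\xi_j^n-1|}{\max(1,|\xi_j|)^n}.
\end{equation}
In particular $0<a_n\leq4^g$. Individual terms can be small if some $\xi_j$ lies on the unit circle, but we need a lower bound only on average.

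\begin{lemma}\label{positive}
For all integers $b,h\geq1$, the function $(1-t)\sum_{k\geq0}a_{b+hk}\,t^{b+hk}$ has a positive limit as $t\to1^-$.
\end{lemma}

\begin{proof}
The factors in \eqref{normalised} with $|\xi_j|\neq1$ tend to $1$. The remaining $\xi_j$ differ from $\pm1$, so they come in complex conjugate pairs. Thus $a_n=|v_n|^2+o(1)$, where $v_n$ is the product of $\xi_j^n-1$ over one member of each pair. Expand $v_{b+hk}=\sum_\beta\gamma_\beta\beta^k$ with distinct $\beta$ of modulus $1$. The $\gamma_\beta$ are not all zero, since $v_b\neq0$. For $|x|=1$, the function $(1-t)\sum_kx^kt^{b+hk}$ tends to $1/h$ if $x=1$, and to $0$ otherwise. The term $o(1)$ contributes nothing, so the limit is $h^{-1}\sum_\beta|\gamma_\beta|^2>0$.
\end{proof}

\subsection*{Natural boundary}
We locate a dense set of singularities by computing radial limits.

\begin{theorem}\label{boundary}
If $\sigma$ is not very inseparable, then $\zeta_\sigma(z)$ converges for $|z|<1/\Lambda$ and has no meromorphic continuation to a neighbourhood of any point of the circle $|z|=1/\Lambda$.
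\end{theorem}

\begin{proof}
Convergence follows from $\sigma_n\leq4^g\Lambda^n$. Put $F(z)\coloneqq\sum_{n\geq1}(a_n/c_n)z^n$, so that $z\zeta'_\sigma(z)/\zeta_\sigma(z)=F(\Lambda z)$. It suffices to show that the radial residue
\[ R(\omega)\coloneqq\lim_{t\to1^-}(1-t)F(t\omega) \]
exists and is nonzero for a dense set of $\omega$ on the unit circle. Indeed, a meromorphic continuation of $\zeta_\sigma$ would make $F$ holomorphic along some arc, and $R$ would vanish on that arc.

Choose a positive multiple $M$ of $p(q-1)$ such that $\eta_i^M=1$ whenever $\eta_i$ is a root of unity. Let $S$ be the set of positive integers dividing a power of $M$, and let $U$ be the group of roots of unity with order in $S$. Note that $\sum_{m\in S}1/m$ converges, being a finite Euler product.

\smallskip
\emph{Step 1: $R$ exists on $U$.} For $m\in S$ put $\alpha_m\coloneqq\sum_{e\mid m}\mu(e)/c_{m/e}$, where $\mu$ is the M\"obius function. Only divisors $e$ of $M$ contribute, so $|\alpha_m|\leq M$. By Proposition \ref{tangent}.(\ref{t2}), $c_n$ does not change if $n$ is replaced by its largest divisor in $S$. M\"obius inversion therefore gives $1/c_n=\sum_{m\in S,\,m\mid n}\alpha_m$, and
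\[ F(z)=\sum_{i=1}^r\varepsilon_i\sum_{m\in S}\alpha_m\frac{(\eta_iz)^m}{1-(\eta_iz)^m}\qquad(|z|<1). \]
For $|x|\leq1$ and $0<t<1$, the quantity $(1-t)(tx)^m/(1-(tx)^m)$ has modulus at most $(1-t)t^m/(1-t^m)\leq1/m$. As $t\to1^-$, it tends to $1/m$ if $x^m=1$, and to $0$ otherwise. By dominated convergence,
\begin{equation}\label{residue}
R(\omega)=\sum_{i=1}^r\varepsilon_i\sum_{\substack{m\in S\\(\eta_i\omega)^m=1}}\frac{\alpha_m}{m}.
\end{equation}

\emph{Step 2: $R$ is constant on polygons.} Let $\omega\in U$ and $k\equiv1\pmod M$. Only indices $i$ with $\eta_i\in U$ contribute to $R(\omega)$ or $R(\omega^k)$ in \eqref{residue}. For these, $\eta_i\omega^k=(\eta_i\omega)^k$ has the same order as $\eta_i\omega$. Hence $R(\omega^k)=R(\omega)$. In other words, $R$ is constant on the coset $\omega\langle\omega^M\rangle$, which consists of at least $\ord(\omega)/M$ equally spaced points.

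\smallskip
\emph{Step 3: $R$ is nonzero at infinitely many points of $U$.} For $N=M^j$ with $j\geq1$, orthogonality gives
\[ B_j\coloneqq\sum_{\omega^N=1}R(\omega)=\lim_{t\to1^-}N(1-t)\sum_{N\mid n}\frac{a_n}{c_n}t^n. \]
All terms on the right are positive, and $c_n=c_N$ on the progression $n=N(1+Mk)$. So $B_j>0$ by Lemma \ref{positive}. On the other hand, $c_n\geq c_N$ whenever $N\mid n$, so $B_j\leq4^g/c_N$. Proposition \ref{tangent} gives $c_{MN}\geq c_{pN}>c_N$, and hence $B_j\to0$. If $R$ had finite support in $U$, the sequence $(B_j)$ would be eventually constant, which is impossible.

\smallskip
By Step 3, $R$ is nonzero at elements of $U$ of arbitrarily large order. By Step 2, it is then nonzero on a dense subset of the unit circle.
\end{proof}

\begin{remark}
A convergent holonomic series continues analytically along every path that avoids a fixed finite set. The proof thus shows that neither $\zeta_\sigma$ nor $F$ is holonomic, which gives Theorem \ref{dichotomy}.(ii) again, independently of Proposition \ref{quotient}.
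\end{remark}

\begin{example}
Let $E$ be an elliptic curve, and let $\sigma$ act on $E^4$ by the companion matrix of the Salem polynomial $x^4-x^3-x^2-x+1$. Two of its roots have modulus $1$, so $(d_n)$ has several dominant roots. No root is a root of unity, so $\sigma$ is confined. As $\sigma$ is an automorphism, $T$ is invertible, and Theorem \ref{boundary} applies for every $p$.
\end{example}

\section{Very inseparability and the local group scheme}

It remains to pass from the tangent space to $A[p]^0$. Neither this step nor Proposition \ref{tangent}.(\ref{t1}) uses that $\sigma$ is confined.

\begin{theorem}\label{local}
The endomorphism $\sigma$ is very inseparable if and only if its restriction to $A[p]^0$ is nilpotent.
\end{theorem}

\begin{proof}
Write $A[p]^0=\operatorname{Spec}\mathcal O$, where $\mathcal O$ is a finite local $K$-algebra with maximal ideal $\mathfrak m$, and let $\varphi$ be the algebra endomorphism of $\mathcal O$ induced by $\sigma$. Then $\sigma^n$ is zero on $A[p]^0$ if and only if $\varphi^n(\mathfrak m)=0$. The tangent space of $A[p]^0$ is $\ker(\dd[p])=\Lie A$, so $\varphi$ acts on $\mathfrak m/\mathfrak m^2$ as the transpose of $T$.

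If $\varphi^n(\mathfrak m)=0$, it follows that $T^n=0$. Conversely, if $T^n=0$, then $\varphi^n(\mathfrak m)\subseteq\mathfrak m^2$. Since $\varphi$ is a ring homomorphism, we get $\varphi^{nk}(\mathfrak m)\subseteq\mathfrak m^{2^k}$, and this is zero for large $k$. So $\sigma$ is nilpotent on $A[p]^0$ if and only if $T$ is nilpotent, and Proposition \ref{tangent}.(\ref{t1}) completes the proof.
\end{proof}

\end{document}
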